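\documentclass{amsart}
\usepackage{enumerate}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\pardeg}{pardeg}

\begin{document}

\title{Covering numbers of conjugacy classes in finite $W^*$-factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\M$ be a finite factor and let $v\in\M$ be a non-scalar unitary. We
express through the spectral distribution of $v$ the number of conjugates of
$v$ needed to cover the unitary group. For $SU(n)$ the formula is exact, except
that it may not distinguish $3$ from $4$. For factors of type $II_1$ it is
exact up to an additive constant. As a corollary, every element of $PU(\M)$ is
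a product of $k$ conjugates of $v$ whenever
$k\geq 8/\inf_{|\lambda|=1}\|\one-\lambda v\|_1$. This is the optimal normal
generation bound left open by Dowerk and Thom, and it holds without using
$v^{-1}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\M\neq\mathbb{C}$ be a finite factor with normalized trace $\tau$, let
$U(\M)$ be its unitary group and let $PU(\M)=U(\M)/\mathbb{T}$. For
$v\in U(\M)$ denote by $C(v)$ the conjugacy class of $v$ and put
$$\ell_1(v):=\inf_{\lambda\in\mathbb{T}}\|\one-\lambda v\|_1 .$$
Dowerk and Thom \cite[Theorem 1.3]{DT} proved that, for a separable factor of
type $II_1$, the set $(C(v)\cup C(v^{-1}))^k$ covers $PU(\M)$ once $k$ is of
order $|\log\ell_1(v)|/\ell_1(v)$. They observed that order $1/\ell_1(v)$ is
necessary. This leaves two questions. Can the logarithm be removed, and can one
do without $v^{-1}$?

Both answers are positive. Our main result implies that in every finite factor
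\begin{equation}\label{zero}
C(v)^k \text{ covers } PU(\M)\quad\text{for all } k\geq 8/\ell_1(v).
\end{equation}

The estimate \eqref{zero} is the counterpart of the theorem of Liebeck and
Shalev \cite{LS} for finite simple groups. For compact simple Lie groups a
bound depending on the rank is due to Nikolov and Segal \cite{NS}, and a bound
for $PU(n)$ independent of $n$ is given in \cite{DT}. Bounds of optimal order
are known for factors of type $III$ and for the Calkin algebra \cite{DT2}. For
other $C^*$-algebras see \cite{CR}.

A finer problem is to find the covering number itself. For $SU(2)$ this was
done by Jeffrey and Mare \cite{JM}, and for reflections in $U(n)$ by Djokovi\'c
and Malzan \cite{DM}. Agnihotri and Woodward \cite{AW} and Belkale \cite{Be}
describe any product of classes in $SU(n)$ by inequalities indexed by the
non-zero Gromov--Witten invariants of Grassmannians. We shall see that $n(n-1)$
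explicit inequalities decide whether a power of a class is the whole group. We
also carry this criterion over to all factors of type $II_1$, where unitaries
with the same distribution need not be conjugate.

Write $\e(h):=\exp(2\pi ih)$, and call $h=h^*\in\M$ a \emph{logarithm} of $v$
if $\e(h)=v$. For $0<t<1$ set
$$\kappa_t(h):=\max\{\tau(hy):\ 0\leq y\leq\one,\ \tau(y)=t\}-t\tau(h).$$
Define
$$N(v):=\sup_{h,\,t}\frac{t(1-t)}{\kappa_t(h)},\qquad
\ell(v):=\inf_{h,\,c}\tau(|h-c|),$$
where $h$ runs over the logarithms of $v$, $t$ over the traces of non-trivial
projections of $\M$, and $c$ over $\mathbb{R}$. We call a product
$C(v_1)\cdots C(v_k)$ \emph{full} if it equals $U(\M)$ when $\M$ is of type
$II_1$, and if it equals $\{u:\det u=\prod_j\det v_j\}$ when $\M$ is of type
$I_n$.

\begin{theorem}\label{main}
Let $\M\neq\mathbb{C}$ be a finite factor and let $v,v_1,\dots,v_k\in U(\M)$.
\begin{enumerate}[(i)]
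\item Let $\M$ be of type $I_n$ and let $k\neq3$. Then $C(v)^k$ is full if and
only if $k\geq N(v)$.
\item Let $\M$ be of type $II_1$. If $C(v)^k$ is full, then $k\geq N(v)$. If
$k\geq6$ and $2\lfloor k/2\rfloor>N(v)$, then $C(v)^k$ is full.
\item We have $1/(3\ell(v))\leq N(v)\leq1/\ell(v)$. The product
$C(v_1)\cdots C(v_k)$ is full provided that
$$\sum_j\ell(v_j)\geq1\quad(\text{type } I_n),\qquad
\sum_j\ell(v_j)>1+\max_j\ell(v_j)\quad(\text{type } II_1).$$
\end{enumerate}
\end{theorem}

The step which removes the logarithm is the inequality $N(v)\leq1/\ell(v)$. It
rests on the method of Ber and Sukochev \cite{BS}: one cuts the spectrum at a
median and exchanges the two halves by a symmetry. This recovers the whole
distance to the center, whereas \cite{DT} works with one spectral level at a
time. Section \ref{outline} illustrates the method and Section \ref{proof}
contains the proof.

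\begin{remark}
The constant $1$ in part (iii) is optimal, see Example \ref{e2}. Two points
remain undecided. In type $I_n$, if $2<N(v)\leq3$, we only show that the
covering number is $3$ or $4$. In type $II_1$ we only place it between $N(v)$
and $\max\{6,N(v)+2\}$.
\end{remark}

\section{Preliminaries}

We identify $\mathbb{T}$ with $\mathbb{R}/\mathbb{Z}$ and denote by $\mu_v$ the
spectral distribution of a unitary $v$. Spaces of probability measures carry
the weak topology. We have
$\ell(v)=\min_c\int\operatorname{dist}(x,c)\,d\mu_v(x)$, so that
\begin{equation}\label{lengths}
\ell(v)\leq\tfrac14,\qquad \ell_1(v)\leq2\pi\ell(v).
\end{equation}
If $\lambda_h$ is the non-decreasing eigenvalue function of $h=h^*$ on $[0,1]$,
then Ky Fan's principle gives
\begin{equation}\label{kyfan}
\kappa_t(h)+t\tau(h)=\int_{1-t}^1\lambda_h
=\min_{c\in\mathbb{R}}\big(ct+\tau((h-c)_+)\big).
\end{equation}

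A \emph{lift} of $v$ is a non-decreasing function
$\alpha:\mathbb{R}\to\mathbb{R}$ such that $\alpha(x+1)=\alpha(x)+1$ and
$\e(\alpha)$ has distribution $\mu_v$ on $[0,1]$. The lifts are the generalized
inverses of the primitives of the periodic extension of $\mu_v$. Up to null
sets they are therefore the translates $\alpha(\cdot+c)$ of one of them.
Translation by $c$ adds $c$ to the \emph{mean} $\bar\alpha:=\int_0^1\alpha$.
Hence there is exactly one lift with a given mean.

In type $I_n$ we call a lift \emph{regular} if it is constant on each
$(\frac{i-1}{n},\frac in)$, and an interval \emph{regular} if its endpoints lie
in $\frac1n\mathbb{Z}$. In type $II_1$ all lifts and intervals are called
regular. In that case, for every lift $\alpha$ there is a trace-preserving
normal embedding $\pi:L^\infty[0,1]\to\M$ with $v=\pi(\e(\alpha))$. In both
cases the restriction of a regular lift to $[0,1]$ is the eigenvalue function
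of a logarithm of $v$.

The \emph{profile} of a lift is the function
$$f(x):=x-\tfrac12-\alpha(x)+\bar\alpha .$$
It is $1$-periodic with mean zero, and translating $\alpha$ translates $f$.
Using a regular lift, put
$$\beta(v):=\sup_J\frac{2\int_Jf}{|J|(1-|J|)},$$
where $J$ runs over regular intervals with $0<|J|<1$.

If $v\in U(n)$ has eigenvalues $\e(\alpha_i)$, where
$0\leq\alpha_1\leq\dots\leq\alpha_n<1$, we put
\begin{equation}\label{g}
g(i):=n^2\int_{(i-1)/n}^{i/n}f=i-\frac{n+1}{2}-n\alpha_i+\sum_l\alpha_l .
\end{equation}
We regard $g$ as a function on $\mathbb{Z}/n$ and write
$g(I)=\sum_{i\in I}g(i)$. Then $g(\mathbb{Z}/n)=0$ and $g(i)\leq g(i-1)+1$ for
all $i$. Set
$$\beta^*(v):=\max_{0<|I|<n}\frac{2g(I)}{|I|(n-|I|)}.$$
The same maximum over cyclic intervals is $\beta(v)$. By passing to
complements, we may replace the numerators in the definitions of $\beta$ and
$\beta^*$ by their absolute values. In particular, both quantities are
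non-negative and take the same value at $v$ and $v^{-1}$.

We need two known results. The first is the finite case of the main theorem of
\cite{BS}.

\begin{theorem}\label{tBS}
For every $h=h^*\in\M$ there are $c\in\mathbb{R}$ and a self-adjoint unitary
$s\in\M$ such that $|h-shs|=|h-c|+s|h-c|s$.
\end{theorem}

Let $E$ be a holomorphic vector bundle of rank $n$ on $\mathbb{P}^1$ and let
$z_0,\dots,z_k$, $k\geq2$, be distinct points. Fix complete flags
$E_{z_j}=F_{j,1}\supset\dots\supset F_{j,n+1}=0$ and weights
$0\leq\alpha_{j,1}\leq\dots\leq\alpha_{j,n}<1$. For a subbundle $S\subseteq E$
put
$$I_j(S):=\{i:\ S_{z_j}\cap F_{j,i}\neq S_{z_j}\cap F_{j,i+1}\},\qquad
\pardeg S:=\deg S+\sum_j\sum_{i\in I_j(S)}\alpha_{j,i}.$$
The second result is the Mehta--Seshadri theorem \cite{MS}. See \cite{Bi} for
arbitrary genus and \cite{AW,Be} for the sphere.

\begin{theorem}\label{tMS}
Suppose that $\pardeg E=0$ and $\pardeg S\leq0$ for all subbundles
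$0\neq S\neq E$. Then there are $c_0,\dots,c_k\in U(n)$ with
$c_0\cdots c_k=\one$ such that $c_j$ has the eigenvalues $\e(\alpha_{j,i})$,
$1\leq i\leq n$. If all the inequalities are strict, the $c_j$ can be chosen to
generate $M_n(\mathbb{C})$.
\end{theorem}

\section{Applications to normal generation}

\subsection{Applications to arbitrary finite factors}

\begin{corollary}\label{c1}
Let $v\in U(\M)$ be non-scalar. Then \eqref{zero} holds. Conversely, if
$(C(v)\cup C(v^{-1}))^k$ covers $PU(\M)$, then $k\geq1/\ell_1(v)$.
\end{corollary}
\begin{proof}
If $k\geq8/\ell_1(v)$, then $k\ell(v)\geq4/\pi>5/4\geq1+\ell(v)$ by
\eqref{lengths}. By Theorem \ref{main}(iii) the set $C(v)^k$ is full, so it
maps onto $PU(\M)$. For the converse, note that $\ell_1$ is a
conjugation-invariant length function, and that $\ell_1(u)\geq1$ if
$\tau(u)=0$.
\end{proof}

Since inverses are not needed, we obtain a strengthening of the simplicity of
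$PU(\M)$.

\begin{corollary}
If $\M$ is of type $II_1$, then every conjugation-invariant subsemigroup of
$U(\M)$ which is not contained in $\mathbb{T}$ equals $U(\M)$.
\end{corollary}
\begin{proof}
It contains all powers of a class $C(v)$ with $\ell(v)>0$.
\end{proof}

\subsection{Applications to matrices and to symmetries}

\begin{corollary}\label{c2}
Let $v\in SU(n)$ and let $d_i$, $i\in\mathbb{Z}/n$, be the gaps between
cyclically consecutive eigenvalues of $v$, counted with multiplicity and
normalized by $\sum_id_i=1$. Let $k\neq3$. Then $C(v)^k=SU(n)$ if and only if
$$\sum_{i=1}^{n-1}\min\Big\{\frac ir,\frac{n-i}{n-r}\Big\}\,d_{m+i}\geq\frac1k
\qquad\text{for all } m\in\mathbb{Z}/n,\ 0<r<n.$$
\end{corollary}
\begin{proof}
By Lemma \ref{l3}(ii) below, $N(v)$ is computed on the logarithms given by
regular lifts. These have the form $h=c+\sum_{i<n}d_{m+i}p_i$, where the $p_i$
are decreasing projections of trace $1-i/n$. By \eqref{kyfan},
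$$\kappa_t(h)=\sum_{i<n}d_{m+i}\big(\min\{t,\tau(p_i)\}-t\tau(p_i)\big).$$
Take $t=1-r/n$, divide by $t(1-t)$ and apply Theorem \ref{main}(i).
\end{proof}

For a reflection in $U(n)$ the same computation gives $N(v)=2n-2$, in agreement
with \cite{DM}. Here is the continuous analogue. For products of symmetries in
type $II_1$ see also \cite{Br,WWZ}.

\begin{corollary}
Let $\M$ be of type $II_1$ and let $0<\varepsilon\leq\frac12$. If
$k>2/\varepsilon+1$, then every unitary in $\M$ is a product of $k$ symmetries
$\one-2p$ with $\tau(p)=\varepsilon$. This fails if $k<2/\varepsilon$.
\end{corollary}
\begin{proof}
By Example \ref{e2} we have $N(\one-2p)=2/\varepsilon\geq4$. Apply Theorem
\ref{main}(ii).
\end{proof}

\section{The outline of the proof of Theorem \ref{main}}\label{outline}

The first example is a linearized form of Theorem \ref{main}(iii). It shows the
role of the median.

\begin{example}\label{e1}
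Let $h,H\in M_n(\mathbb{C})$ be self-adjoint of trace zero and let $c$ be a
median of the eigenvalues of $h$. If $\|H\|\leq\tau(|h-c|)$, then $H$ is a
convex combination of unitary conjugates of $h$.
\end{example}
\begin{proof}
Diagonalize $h$ increasingly and pair the positions $i$ and $n+1-i$. Let
$\sigma$ be diagonal, with $-1$ at the lower member of each pair, $1$ at the
upper member, and $0$ at the middle position if $n$ is odd. Then
$\tau(\sigma)=0$ and $\tau(h\sigma)=\tau(|h-c|)$. Testing with
$y=t+\min\{t,1-t\}\sigma$ gives
$$\kappa_t(h)\geq\min\{t,1-t\}\|H\|\geq\kappa_t(H).$$
So $h$ majorizes $H$, and the assertion follows from Rado's theorem.
\end{proof}

The second example shows that nothing is lost in this estimate.

\begin{example}\label{e2}
Let $\M$ be of type $II_1$ and let $v=\e(\theta p)$, where $p$ is a projection
and $\theta,\tau(p)\in(0,\frac12]$. Then $N(v)=1/\ell(v)=1/(\theta\tau(p))$.
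\end{example}
\begin{proof}
The triangle inequality on the circle gives $\ell(v)=\theta\tau(p)$. For
$t\geq\tau(p)$ we have $\kappa_t(\theta p)=\theta\tau(p)(1-t)$. Letting
$t\to1$, we get $N(v)\geq1/\ell(v)$. The opposite inequality is Lemma \ref{l1}.
\end{proof}

The proof has three stages. The lower bound for $k$ comes from writing a
suitable scalar as a product of conjugates. The upper bound for matrices comes
from Theorem \ref{tMS} and a dimension count. In type $II_1$ we perturb
irreducible matrix solutions so that the error is confined to a small corner.
We then remove the errors by matching two sequences of equivalent projections.

\section{The proof of Theorem \ref{main}}\label{proof}

We begin with the median estimate.

\begin{lemma}\label{l1}
For every $v\in U(\M)$ we have $1/(3\ell(v))\leq N(v)\leq1/\ell(v)$.
\end{lemma}
\begin{proof}
Let $h$ be a logarithm of $v$. Take $c$ and $s$ from Theorem \ref{tBS} and put
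$\sigma:=\operatorname{sign}(h-shs)$. Since $s\sigma s=-\sigma$, we have
$\tau(\sigma)=0$ and
$$2\tau(h\sigma)=\tau((h-shs)\sigma)=\tau(|h-shs|)=2\tau(|h-c|)\geq2\ell(v).$$
The operator $y=t+\min\{t,1-t\}\sigma$ satisfies $0\leq y\leq\one$ and
$\tau(y)=t$. Hence
$$\kappa_t(h)\geq\min\{t,1-t\}\ell(v)\geq t(1-t)\ell(v),$$
which is the upper bound.

On the other hand, $\kappa_t(h)=\tau((h-c)(y-t))$ for a maximizing $y$ and
every real $c$. Thus $\kappa_t(h)\leq(1-t)\tau(|h-c|)$ for $t\leq\frac12$. The
lower bound follows, since $\M$ has a projection with trace in
$[\frac13,\frac12]$.
\end{proof}

The next lemma is a unitary form of Lidskii's inequality. Its proof combines
Krein's spectral shift function with the truncation argument of \cite{LM}.

\begin{lemma}\label{l2}
Let $\alpha$ be a lift of $w\in U(\M)$, let $h=h^*\in\M$, and let $\alpha_1$ be
the lift of $w\e(h)$ with mean $\bar\alpha+\tau(h)$. Then
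$$\int_{1-t}^1(\alpha_1-\alpha)\leq\kappa_t(h)+t\tau(h),\qquad 0<t<1.$$
\end{lemma}
\begin{proof}
We first show that $\alpha_1\geq\alpha$ if $h\geq0$. Put $w_s=w\e(sh)$. For a
trigonometric polynomial $\varphi$ on $\mathbb{R}/\mathbb{Z}$ we have
$\frac{d}{ds}\tau(\varphi(w_s))=\tau(\varphi'(w_s)h)$. Hence
$\mu_{w_1}-\mu_{w_0}=-\nu'$ in the sense of distributions, where
$$\nu(B):=\int_0^1\tau(1_B(w_s)h)\,ds$$
is a positive measure of mass $\tau(h)$. So $\nu$ is a non-negative periodic
function of bounded variation.

Let $F$ be the generalized inverse of $\alpha$. Then $F-\nu$ is a primitive of
the periodic extension of $\mu_{w_1}$. Its generalized inverse is a lift of
$w_1$ lying above $\alpha$. The area between the two graphs per period is
$\tau(h)$, so this lift is $\alpha_1$.

For general $h$ and $c\in\mathbb{R}$, let $\alpha_2$ be the lift of
$w\e((h-c)_+)$ with mean $\bar\alpha+\tau((h-c)_+)$. Then $\alpha_2+c$ is the
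lift of $w\e(h)\e((h-c)_-)$ with mean $\bar\alpha_1+\tau((h-c)_-)$. By the
first part, $\alpha\leq\alpha_2$ and $\alpha_1\leq\alpha_2+c$. Therefore
$$\int_{1-t}^1(\alpha_1-\alpha)\leq ct+\int_0^1(\alpha_2-\alpha)
=ct+\tau((h-c)_+).$$
It remains to apply \eqref{kyfan}.
\end{proof}

\begin{lemma}\label{l3}
(i) If $C(v)^k$ is full, then $k\geq N(v)$.

(ii) In the definition of $N(v)$ it suffices to use the logarithms given by
regular lifts, and $2/N(v)=1-\beta(v)$. In particular, $\beta(v)\leq1$ and
$N(v)\geq2$.
\end{lemma}
\begin{proof}
Let $h$ be a logarithm of $v$ and let $t\in(0,1)$ be the trace of a projection.

(i). Put $m=k\tau(h)$. The scalar $\e(m-t)\one$ belongs to $C(v)^k$; in type
$I_n$ it has the required determinant because $nt\in\mathbb{Z}$. Its lift with
mean $m$ is $m-t+\lfloor x+t\rfloor$. Start from the lift $\lfloor x\rfloor$ of
$\one$ and apply Lemma \ref{l2} to each of the $k$ factors. We get
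$t(m-t+1)\leq k\kappa_t(h)+tm$, that is, $t(1-t)\leq k\kappa_t(h)$.

(ii). Let $\alpha$ be the lift of $v$ with mean $\tau(h)$. It is regular, since
in type $I_n$ the regular lifts are those with $\e(n\bar\alpha)=\det v$. Let
$f$ be its profile and let $h_\alpha$ be a logarithm with eigenvalue function
$\alpha|_{[0,1]}$. Lemma \ref{l2} with $w=\one$ gives
$$\kappa_t(h)\geq\int_{1-t}^1\alpha-t\bar\alpha=\kappa_t(h_\alpha)
=\frac{t(1-t)}2-\int_{1-t}^1f.$$
As $\alpha$ runs over the regular lifts, the last integral runs over the
integrals of one fixed profile on all regular intervals of length $t$.
\end{proof}

We turn to the upper bound for matrices.

\begin{lemma}\label{l4}
For $v\in U(n)$ we have $\beta^*(v)\leq\max\{\beta(v),\frac12\}$.
\end{lemma}
\begin{proof}
Denote the right-hand side by $b$ and put $\Psi(I)=g(I)-b|I|(n-|I|)/2$ for
$I\subseteq\mathbb{Z}/n$. Let $I$ be a maximizer of $\Psi$ of least
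cardinality.

Suppose that there are distinct $i,j\in I$ with $i-1,j-1\notin I$. Put
$I^-=I\setminus\{i,j\}$ and $I^+=I\cup\{i-1,j-1\}$. Then
$$\Psi(I^+)+\Psi(I^-)-2\Psi(I)=g(i-1)-g(i)+g(j-1)-g(j)+4b\geq4b-2\geq0.$$
So $I^-$ is also a maximizer, a contradiction. Hence $I$ is empty, or a cyclic
interval, or all of $\mathbb{Z}/n$. In each case $\Psi(I)\leq0$.
\end{proof}

In any finite factor set
$$\gamma(v):=\min\{2/N(v),\tfrac12\}=1-\max\{\beta(v),\tfrac12\}.$$
By Lemma \ref{l1} and \eqref{lengths},
\begin{equation}\label{gamma}
\gamma(v^{-1})=\gamma(v)\geq2\ell(v).
\end{equation}
For matrices, Lemma \ref{l4} says that $1-\beta^*(v)\geq\gamma(v)$.

The dimension count below is the one underlying \cite{AW,Be}. Comparing the
weights with equidistributed ones is analogous to the shift by $\rho$ used in
\cite{CKM}.

\begin{lemma}\label{l5}
Let $a_0,\dots,a_k\in U(n)$, $k\geq2$, satisfy $\prod_j\det a_j=1$ and
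$\sum_j(1-\beta^*(a_j))\geq2$. Then there are $c_j\in C(a_j)$ with
$c_0\cdots c_k=\one$. If the inequality is strict, they can be chosen to
generate $M_n(\mathbb{C})$.
\end{lemma}
\begin{proof}
Let $\alpha_{j,i}$ and $g_j$ be associated with $a_j$ as in \eqref{g}. Then
$D:=\sum_{j,i}\alpha_{j,i}$ is an integer. Let $E$ be a direct sum of $n$ line
bundles on $\mathbb{P}^1$ whose degrees differ by at most one and add up to
$-D$. Then $\pardeg E=0$ and $H^1(\operatorname{End}E)=0$.

For a subbundle $S$, the bundle $\operatorname{Hom}(S,E/S)$ is a quotient of
$\operatorname{End}E$, so its $H^1$ vanishes too. Its $H^0$ is the tangent
space at $S$ to the variety of subbundles. By the Riemann--Roch theorem, the
variety of subbundles of rank $r$ and degree $d$, if non-empty, has dimension
$r(n-r)-rD-nd$.

The condition $I_j(S)=I$ defines a Schubert cell of codimension
$\sum_{i\in I}i-r(r+1)/2$ in the Grassmannian of $E_{z_j}$. We apply Kleiman's
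transversality theorem \cite{Kl} to the evaluation maps
$S\mapsto(S_{z_j})_j$, of which there are countably many. It provides flags
such that every subbundle of rank $0<r<n$ and degree $d$ satisfies
$$\sum_j\Big(\sum_{i\in I_j}i-\frac{r(r+1)}2\Big)\leq r(n-r)-rD-nd,
\qquad I_j:=I_j(S).$$
By \eqref{g}, the left-hand side equals
$$\sum_j\Big(\frac{r(n-r)}2+g_j(I_j)\Big)
+n\sum_j\sum_{i\in I_j}\alpha_{j,i}-rD.$$
Since $g_j(I_j)\geq-\beta^*(a_j)\,r(n-r)/2$, we conclude that
$$n\pardeg S\leq\frac{r(n-r)}2\Big(2-\sum_j(1-\beta^*(a_j))\Big).$$
Now apply Theorem \ref{tMS}.
\end{proof}

In the remaining lemmas $\M$ is of type $II_1$.

\begin{lemma}\label{l6}
Let $v\in U(\M)$ and $\delta>0$. Every unitary matrix $a$ with $\mu_a$ close
enough to $\mu_v$ satisfies $1-\beta^*(a)>\gamma(v)-\delta$. Every unitary
matrix $a$ with $\mu_a$ close enough to the Haar measure satisfies
$\beta^*(a)<\delta$. The neighbourhoods do not depend on the size of $a$.
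\end{lemma}
\begin{proof}
Let $a_m$ be unitary matrices of arbitrary sizes with $\mu_{a_m}\to\mu_v$. Let
$\alpha_m,\alpha$ be the lifts of $a_m,v$ with mean $\frac12$, and let $f_m,f$
be their profiles. By Helly's theorem and the uniqueness of lifts,
$\alpha_m\to\alpha$ at all points of continuity of $\alpha$.

Fix $\varepsilon>0$. By monotonicity, for large $m$ and all $x$ we have
$\alpha(x-\varepsilon)-\varepsilon\leq\alpha_m(x)\leq
\alpha(x+\varepsilon)+\varepsilon$. Equivalently,
$$f(x+\varepsilon)-2\varepsilon\leq f_m(x)\leq f(x-\varepsilon)+2\varepsilon.$$
For an interval $J$ of length $t\leq\frac12$ this gives
$$\Big|\int_Jf_m\Big|\leq\beta(v)\frac{t(1-t)}2+2\varepsilon t
\leq(\beta(v)+8\varepsilon)\frac{t(1-t)}2.$$
Longer intervals are handled by taking complements. So
$\beta(a_m)\leq\beta(v)+8\varepsilon$, and the first assertion follows from
Lemma \ref{l4}.

For the Haar measure $f=0$. Then $|f_m|\leq2\varepsilon$, and hence
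$\beta^*(a_m)\leq8\varepsilon$.
\end{proof}

\begin{lemma}\label{l7}
Let $c_1,\dots,c_s\in U(n)$ generate $M_n(\mathbb{C})$ and let
$d=c_1\cdots c_s$. There is $\eta>0$ with the following property. Let
$\mathcal{Q}$ be a von Neumann algebra and let $b_1,\dots,b_s,d'$ be unitaries
in $M_n(\mathcal{Q})$ with $\|b_j-c_j\|<\eta$ and $\|d'-d\|<\eta$. Then there
is $w\in U(\mathcal{Q})$ such that
$$\operatorname{diag}(\one,\dots,\one,w)\,d'\in C(b_1)\cdots C(b_s).$$
\end{lemma}
\begin{proof}
Let $\xi=(X_1,\dots,X_s,Y)$ with small skew-adjoint $X_j\in M_n(\mathcal{Q})$
and $Y\in\mathcal{Q}$. We look for a zero of the skew-adjoint valued map
$$\Phi(\xi)=\log\big(e^{X_1}b_1e^{-X_1}\cdots e^{X_s}b_se^{-X_s}\,
d'^{-1}e^{-e_{nn}\otimes Y}\big).$$
For $b_j=c_j$ and $d'=d$, its derivative at $0$ is
$L\otimes\mathrm{id}_{\mathcal{Q}}$, where
$$L(X_1,\dots,X_s,Y)
=\sum_j\operatorname{Ad}(c_1\cdots c_{j-1})(X_j-c_jX_jc_j^*)-Ye_{nn}.$$

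A matrix orthogonal to the range of $L$ commutes successively with
$c_1,c_2,\dots,c_s$, so it is a scalar. It is also orthogonal to $e_{nn}$, so
it is zero. Thus $L$ has a $*$-preserving right inverse. Let $R$ be its
amplification by $\mathrm{id}_{\mathcal{Q}}$.

With a constant $A$ independent of $\mathcal{Q}$ we have, for small $\eta$ and
$\xi$,
$$\|R\|\leq A,\qquad\|\Phi(0)\|\leq A\eta,\qquad
\|D\Phi(\xi)-L\otimes\mathrm{id}\|\leq A(\eta+\|\xi\|).$$
Hence, for small $\eta$, the map $Z\mapsto Z-\Phi(RZ)$ is a contraction of the
ball of radius $2A\eta$ in the skew-adjoint part of $M_n(\mathcal{Q})$ into
itself. Its fixed point gives a zero of $\Phi$.
\end{proof}

Call open sets $\mathcal{O}_0,\dots,\mathcal{O}_s$ of probability measures on
the circle \emph{admissible} if $\sum_{j=0}^s(1-\beta^*(a_j))>2$ for all
unitary matrices $a_j$ with $\mu_{a_j}\in\mathcal{O}_j$.

\begin{lemma}\label{l8}
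Let $\mathcal{O}_0,\dots,\mathcal{O}_s$ be admissible, let $v_j\in U(\M)$
satisfy $\mu_{v_j}\in\mathcal{O}_j$ for $0\leq j\leq s$, and let $\delta>0$.
Then there are $x\in C(v_1)\cdots C(v_s)$ and a projection $e$ commuting with
$x$ and $v_0$ such that $\tau(e)<\delta$ and $x(\one-e)=v_0(\one-e)$.
\end{lemma}
\begin{proof}
Write $v_j=\pi_j(\e(\alpha_j))$ with lifts $\alpha_j$ and embeddings
$\pi_j:L^\infty[0,1]\to\M$. Let $K_j\subset U(n)$ be the compact set of
diagonal matrices whose $i$-th entry lies in
$\e([\alpha_j(\frac{i-1}n),\alpha_j(\frac in)])$ for each $i$. Their
distributions are within $1/n$ of $\mu_{v_j}$ in the Wasserstein metric. Fix
$n>1/\delta$ so large that these distributions lie in $\mathcal{O}_j$, even
after the last entry is changed arbitrarily.

Let $(a_0,\dots,a_s)\in\prod_jK_j$. Change the last entry of $a_0$ to obtain a
matrix $d$ with $\det d=\det a_1\cdots\det a_s$. By Lemma \ref{l5}, applied to
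$d^{-1},a_1,\dots,a_s$, we have $d=c_1\cdots c_s$ with $c_j\in C(a_j)$
generating $M_n(\mathbb{C})$.

Lemma \ref{l7} and compactness now give $\eta>0$ with the following property.
Let $b_0,\dots,b_s$ be diagonal unitaries in some $M_n(\mathcal{Q})$ which are
within $\eta$ of a point of $\prod_jK_j$. Then $C(b_1)\cdots C(b_s)$ contains a
diagonal matrix whose first $n-1$ entries are those of $b_0$.

Divide $[0,\frac1n]$, up to a null set, into finitely many sets $\Omega$ of
positive measure on which all the functions
$\e(\alpha_j(\cdot+\frac{i-1}n))$ oscillate by less than $\eta$. For each $j$,
the projections $\pi_j(1_{\Omega+(i-1)/n})$ form a partition of unity, and
their traces depend only on $\Omega$. After conjugating $v_1,\dots,v_s$ we may
assume that these projections do not depend on $j$.

For fixed $\Omega$, the sum of these projections over $i$ cuts out a corner
$M_n(\mathcal{Q})$. In it the $v_j$ are diagonal and within $\eta$ of a point
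of $\prod_jK_j$. Apply the above property in each corner and add the results.
The assertion holds with $e=\pi_0(1_{[1-1/n,1]})$.
\end{proof}

We now remove the exceptional projection. Moving an error into ever smaller
corners goes back to Broise \cite{Br}. As in \cite{BS}, the required unitary is
assembled from a sequence of partial isometries.

\begin{lemma}\label{l9}
Let $\mathcal{X}=C(v_1)\cdots C(v_s)$ and
$\mathcal{Y}=C(w_1)\cdots C(w_{s'})$, where $\sum_j\gamma(v_j)>1$ and
$\sum_j\gamma(w_j)>1$. Then $\mathcal{X}\cap\mathcal{Y}\neq\emptyset$.
\end{lemma}
\begin{proof}
By Lemma \ref{l6} there are admissible families
$\mathcal{O}_0,\mathcal{O}_1,\dots,\mathcal{O}_s$ and
$\mathcal{O}_0,\mathcal{O}'_1,\dots,\mathcal{O}'_{s'}$ such that
$\mu_{v_j}\in\mathcal{O}_j$, $\mu_{w_j}\in\mathcal{O}'_j$, and $\mathcal{O}_0$
contains the Haar measure $\omega$. Fix $0<\varepsilon<1$ such that
$(1-\theta)\omega+\theta\mu\in\mathcal{O}_0$ for all
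$0\leq\theta\leq\varepsilon$ and all probability measures $\mu$.

Choose projections $P_m$, $m\geq1$, with $\tau(P_m)=2^{-m}$ and
$\sum_mP_m=\one$. Write $v_j=\pi_j(\e(\alpha_j))$. For an integer $n$, let
$E_m$ be the set of $x\in[0,1]$ for which the fractional part of $nx$ lies in
$[2^{-m},2^{1-m})$. The normalized distribution of $\e(\alpha_j)$ on $E_m$ is
within $1/n$ of $\mu_{v_j}$. Take $n$ large and conjugate $v_j$ so that
$\pi_j(1_{E_m})=P_m$ for all $m$. Then $v_j$ commutes with each $P_m$, and the
distribution of $v_jP_m$ in $P_m\M P_m$ lies in $\mathcal{O}_j$. Do the same
for the $w_j$. Let $\mathcal{X}_m,\mathcal{Y}_m$ be the corresponding products
of classes in $P_m\M P_m$, and put $S_m=P_1+\dots+P_m$.

We construct $x_m\in\mathcal{X}_m$, $y_m\in\mathcal{Y}_m$ and partial
isometries $W_m\in S_m\M S_m$, each extending the preceding one, such that
\begin{equation}\label{induction}
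W_mX_m=Y_mW_m,\qquad\tau(S_m-W_m^*W_m)\leq\varepsilon2^{-m-1},
\end{equation}
where $X_m=x_1+\dots+x_m$ and $Y_m=y_1+\dots+y_m$. For $m=0$ all these
operators are zero.

Suppose that \eqref{induction} holds for $m$. The projections $p=S_m-W_m^*W_m$
and $q=S_m-W_mW_m^*$ have equal traces, and they commute with $X_m$ and $Y_m$
respectively. Choose a projection $r\leq P_{m+1}$ and partial isometries $a,b$
with
$$a^*a=p,\qquad b^*b=q,\qquad aa^*=bb^*=r.$$
Let $z$ be a Haar unitary in the corner cut out by $P_{m+1}-r$. Set
$$x':=bY_mb^*+z,\qquad y':=aX_ma^*+z,\qquad V:=a+b^*+(P_{m+1}-r).$$
Then $V$ is a partial isometry from $p+P_{m+1}$ onto $q+P_{m+1}$, and
$$V(X_m+x')=aX_m+Y_mb^*+z=(Y_m+y')V.$$

The distributions of $x'$ and $y'$ in $P_{m+1}\M P_{m+1}$ lie in
$\mathcal{O}_0$. By Lemma \ref{l8} there are $x_{m+1}\in\mathcal{X}_{m+1}$ and
$y_{m+1}\in\mathcal{Y}_{m+1}$ which agree with $x'$ and $y'$ outside reducing
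projections $e,e'\leq P_{m+1}$ with
$\tau(e)+\tau(e')\leq\varepsilon2^{-m-2}$. Then $T:=(\one-e')V(\one-e)$
satisfies $TX_{m+1}=Y_{m+1}T$.

The right and left supports of $T$ lie under $p+P_{m+1}$ and $q+P_{m+1}$. Their
trace is at least $\tau(p+P_{m+1})-\tau(e)-\tau(e')$. Since $X_{m+1}$ and
$Y_{m+1}$ are unitary in $S_{m+1}\M S_{m+1}$, the partial isometry in the polar
decomposition of $T$ also intertwines them. Adding it to $W_m$, we obtain
$W_{m+1}$ satisfying \eqref{induction}.

The sequence $W_m$ converges strongly to an isometry $W$, which is unitary
because $\M$ is finite. The elements $X=\sum_mx_m\in\mathcal{X}$ and
$Y=\sum_my_m\in\mathcal{Y}$ satisfy $WXW^*=Y$. As $\mathcal{X}$ is invariant
under conjugation, $Y\in\mathcal{X}\cap\mathcal{Y}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The necessity in (i) and (ii) is Lemma \ref{l3}(i). The bounds for $N(v)$ are
Lemma \ref{l1}.

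Let $\M$ be of type $I_n$ and suppose that $\sum_j\gamma(v_j)\geq2$. If
$\det u=\prod_j\det v_j$, then by Lemma \ref{l4} the matrices
$u^{-1},v_1,\dots,v_k$ satisfy the assumptions of Lemma \ref{l5}. Hence
$C(v_1)\cdots C(v_k)$ is full. By \eqref{gamma} this proves (iii) in type
$I_n$. It also proves (i) for $k\geq4$, since then $k\geq N(v)$ implies
$k\gamma(v)\geq2$. If $N(v)\leq k\leq2$, then $k=2$ and $\beta(v)=0$. In this
case $g=0$, so $\beta^*(v)=0$ and Lemma \ref{l5} applies again.

Let $\M$ be of type $II_1$ and suppose that, for some $s$,
\begin{equation}\label{split}
\sum_{j\leq s}\gamma(v_j)>1,\qquad\sum_{j>s}\gamma(v_j)>1.
\end{equation}
For every $u\in U(\M)$, Lemma \ref{l9} shows that $C(v_1)\cdots C(v_s)$ meets
$C(u)C(v_k^{-1})\cdots C(v_{s+1}^{-1})$. Hence $u\in C(v_1)\cdots C(v_k)$.

Under the assumptions of the second part of (ii), condition \eqref{split} holds
with $v_j=v$ and $s=\lfloor k/2\rfloor$. Under the assumption of (iii), take
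the least $s$ with $\sum_{j\leq s}\ell(v_j)>\frac12$. Then also
$\sum_{j>s}\ell(v_j)>\frac12$, and \eqref{split} follows from \eqref{gamma}.
\end{proof}

\end{document}
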